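\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\syz}{\Omega}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Soc}{\operatorname{Soc}}
\numberwithin{equation}{lem}

\begin{document}

\title[Syzygies and decomposable maximal ideals]{Syzygies over local rings with\\ decomposable maximal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a commutative noetherian local ring such that $\m$ is decomposable. Nasseh and Takahashi showed that $\m$ splits off a direct sum of syzygies of every finitely generated module of infinite projective dimension. We give a short proof of this theorem, in its precise form and with Takahashi's later improvement. After a choice of bases in the minimal free resolution, the splitting is the restriction of a coordinate projection.
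\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a commutative noetherian local ring, and assume that $\m$ is the direct sum of two non-zero ideals $I$ and $J$. A theorem of Nasseh and Takahashi \cite[Theorem A]{NT} asserts that $\m$ is a direct summand of $\syz^3M\oplus\syz^4M\oplus\syz^5M$ whenever $M$ is a finitely generated module of infinite projective dimension. Takahashi \cite[Theorem 2.9]{T} later found that $\syz^5M$ can be left out. The purpose of this paper is to give a simpler proof of these results, which come out in the following form.

\begin{intthm}\label{A}
Let $(R,\m)$ be a commutative noetherian local ring such that $\m$ is decomposable. For every finitely generated $R$-module $M$, the module $\m^{\oplus\beta_2(M)}$ is a direct summand of $\syz^3M\oplus\syz^4M$. In particular, if $\pd_RM\ge2$, then $\m$ is a direct summand of $\syz^3M\oplus\syz^4M$, and hence of $\syz^3M\oplus\syz^4M\oplus\syz^5M$.
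\end{intthm}

\noindent
Here, $\syz^nM$ and $\beta_n(M)$ are the $n$-th minimal syzygy and the $n$-th Betti number of $M$. Nasseh and Takahashi derive their statement from a finer one \cite[Theorem 3.6]{NT}, which lists five alternatives and treats rings of depth zero separately. We prove all of it in Theorem~\ref{fine}. Their classification of subcategories \cite[Section 4]{NT} is an application of the splitting theorem, and is not revisited here.

Both earlier proofs compare syzygies over the three rings $R$, $R/I$ and $R/J$ by means of the isomorphism
$$
\syz_RN\cong I^{\oplus\beta_0(N)}\oplus\syz_{R/I}N
$$
for an $R/I$-module $N$, which is obtained in \cite[Lemma 3.2]{NT} by a diagram chase. In \cite{NT}, three consecutive syzygies are decomposed using a result of Dress and Kr\"amer \cite[Bemerkung 3]{DK}, the isomorphism is applied to the six pieces, and five cases are examined, two of which branch further. In \cite{T}, one identifies $\syz^2M$ with $\operatorname{Hom}_R(\operatorname{Tr}M,\m)$, computes the transpose $\operatorname{Tr}M$ modulo $I$ and modulo $J$, and compares Betti numbers over the three rings.

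The proof below stays inside the minimal $R$-free resolution $F$ of $M$. We choose a basis of $F_n$ such that each column of the differential has all its entries in $I$ or all its entries in $J$. A column of the first kind puts a copy of $J$ in the kernel, and a column of the second kind puts a copy of $I$ there. These copies split off the kernel because they already split off the larger module $\m F_n$. Thus Theorem~\ref{A} requires no change of rings, no transposes and no division into cases; it rests on Nakayama's lemma alone.

The argument has the following debts. The splitting of cycles which makes the choice of basis possible is the observation of Dress and Kr\"amer; we include its one-line proof. The summands in Lemma~\ref{key}(2) are those which \cite[Lemma 3.2]{NT} produces by other means. The idea of finding one of $I,J$ in $\syz^3M$ and the other in $\syz^4M$ appears in the last cases of \cite[Theorem 3.6]{NT}, and in general in \cite{T}. The alternation of $I$ and $J$ is also visible in the resolutions constructed by Moore \cite{Mo}. Our contribution is the shorter route: the exponent $\beta_2(M)$ comes with it at no cost, but could also be extracted from the earlier formulas.

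Section~\ref{back} fixes notation and lists the textbook facts we need. Section~\ref{main} contains the proofs, followed by two examples.

\section{Notation and conventions}\label{back}

The standard facts collected in this section can be found in \cite{Ma}.

\begin{para}
From now on $(R,\m)$ denotes a commutative noetherian local ring, and ``module'' means finitely generated module. The \emph{socle} of an $R$-module $N$ is $\Soc N=(0:_N\m)$. It is non-zero exactly when $N$ has depth zero.
\end{para}

\begin{para}\label{res}
We write $(F,\partial)$ for a minimal free resolution of an $R$-module $M$. Thus $F_n$ has rank $\beta_n(M)$, and $\pd_RM\ge2$ means that $F_2\ne0$. For $n\ge1$ we have
$$
\syz^nM=\partial F_n\subseteq\m F_{n-1},\qquad \syz^{n+1}M=\Ker(\partial\colon F_n\to F_{n-1}).
$$
By Nakayama's lemma, every generating set of $\syz^nM$ contains a minimal one, and a minimal generating set lifts to a basis of $F_n$.
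\end{para}

\begin{para}
If $\m=I\oplus J$, then $IJ\subseteq I\cap J=0$, and there are isomorphisms $\m/I\cong J$ and $\m/J\cong I$. Moreover, $\m G=IG\oplus JG$ for each free $R$-module $G$.
\end{para}

\begin{para}\label{dvr}
A noetherian local ring whose maximal ideal is a non-zero projective module is a discrete valuation ring. Indeed, such an ideal is free, hence generated by one non-zerodivisor.
\end{para}

\section{Splitting the maximal ideal off syzygies}\label{main}

In this section we fix a decomposition $\m=I\oplus J$ with $I\ne0\ne J$, and an $R$-module $M$ with minimal free resolution $(F,\partial)$. We need only one lemma.

\begin{lem}\label{key}
There are decompositions $F_n=P_n\oplus Q_n$ into free modules of ranks $p_n$ and $q_n$, for $n\ge2$, with the following properties.
\begin{enumerate}[\rm(1)]
\item $\partial P_n\subseteq IF_{n-1}$ and $\partial Q_n\subseteq JF_{n-1}$.
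\item The submodule $JP_n\oplus IQ_n\cong J^{\oplus p_n}\oplus I^{\oplus q_n}$ of $F_n$ is contained in $\syz^{n+1}M$ as a direct summand.
\item $q_{n+1}\ge p_n$ and $p_{n+1}\ge q_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write an element of $\syz^nM$ as $u+v$ with $u\in IF_{n-1}$ and $v\in JF_{n-1}$. Then $\partial u=-\partial v$ lies in $IF_{n-2}\cap JF_{n-2}=0$, so that $u,v\in\syz^nM$. Hence $\syz^nM$ is generated by elements of $IF_{n-1}\cup JF_{n-1}$, and by~\ref{res} some basis of $F_n$ is mapped into this union. Let $P_n$ be spanned by the basis elements mapped into $IF_{n-1}$, and $Q_n$ by the others.

(2) As $IJ=0$, part (1) shows that $\partial$ kills $JP_n$ and $IQ_n$. Therefore
\begin{equation}\label{sand}
JP_n\oplus IQ_n\ \subseteq\ \syz^{n+1}M\ \subseteq\ \m F_n=JP_n\oplus IQ_n\oplus IP_n\oplus JQ_n.
\end{equation}
The projection of $\m F_n$ onto its first two summands, restricted to $\syz^{n+1}M$, splits the first inclusion.

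(3) By \eqref{sand}, the projection $\m F_n\to JP_n$ is still surjective on $\syz^{n+1}M=\partial P_{n+1}+\partial Q_{n+1}$, and it kills $\partial P_{n+1}\subseteq IF_n$. So $J^{\oplus p_n}$ is generated by $q_{n+1}$ elements. Since $J\ne0$, this forces $q_{n+1}\ge p_n$. The other inequality is symmetric.
\end{proof}

\begin{para}[\emph{Proof of Theorem~\ref{A}}]
By Lemma~\ref{key}(2), the module $\syz^3M\oplus\syz^4M$ has $J^{\oplus(p_2+p_3)}\oplus I^{\oplus(q_2+q_3)}$ as a direct summand. By Lemma~\ref{key}(3), both exponents are at least $p_2+q_2=\beta_2(M)$.\qed
\end{para}

The same lemma controls the individual syzygies. In the next result, parts (1) and (2) are \cite[Theorem 3.6]{NT}, with the alternatives labeled as they are there. Part (3), together with Remark~\ref{node}, recovers \cite[Theorem 2.9(2)]{T}.

\begin{thm}\label{fine}
Assume that $\pd_RM\ge2$.
\begin{enumerate}[\rm(1)]
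\item At least one of the following conditions is satisfied.
\begin{enumerate}[\rm(i)]
\item One of $\syz^3M$ and $\syz^4M$ has $\m$ as a direct summand.
\item $\syz^2M$ is free over $R/I$, and $\syz^5M$ has $\m$ as a direct summand.
\item $\syz^2M$ is free over $R/J$, and $\syz^5M$ has $\m$ as a direct summand.
\item $\syz^2M$ is free over $R/J$, the ring $R/I$ is a discrete valuation ring, and $\syz^3M\oplus\syz^4M$ has $\m$ as a direct summand.
\item $\syz^2M$ is free over $R/I$, the ring $R/J$ is a discrete valuation ring, and $\syz^3M\oplus\syz^4M$ has $\m$ as a direct summand.
\end{enumerate}
\item Each of {\rm(ii)--(v)} implies that both $R/I$ and $R/J$ have positive depth.
\item Unless both $R/I$ and $R/J$ are discrete valuation rings, $\syz^nM$ has $\m$ as a direct summand for all $n\ge6$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) and (3). Let $t$ be the least $n\ge2$ such that $p_n$ and $q_n$ are both positive, with $t=\infty$ if there is none. Lemma~\ref{key} shows that both ranks stay positive from then on, and hence that
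\begin{equation}\label{after}
\m\text{ is a direct summand of }\syz^nM\text{ for all }n>t.
\end{equation}
In particular, (i) holds if $t\le3$. Since $F_2\ne0$ and the assertions are symmetric in $I$ and $J$, we may assume that $p_2>0$. Then $q_3,p_4,q_5>0$ by Lemma~\ref{key}(3).

If $t\ge4$, then $Q_2=0$ and $P_3=0$, and the lemma gives
\begin{equation}\label{squeeze}
JF_2=JP_2\subseteq\syz^3M=\partial Q_3\subseteq JF_2.
\end{equation}
So $\syz^2M\cong F_2/JF_2$ is free over $R/J$. When $t=4$, this and \eqref{after} give (iii).

If $t\ge5$, then also $Q_4=0$, and $\syz^4M=IF_3$ as in \eqref{squeeze}. Thus $JF_2=\syz^3M\cong F_3/IF_3$ is free over $R/I$. It has $J\cong\m/I$ as a direct summand, so $R/I$ is a discrete valuation ring by~\ref{dvr}. With Theorem~\ref{A} we get (iv), and (1) is proved.

If $t\ge6$, then also $P_5=0$, and in the same way $\syz^5M=JF_4$. Hence $IF_3\cong F_4/JF_4$, and $R/J$ is a discrete valuation ring as well. Under the hypothesis of (3) we therefore have $t\le5$, and \eqref{after} applies.

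(2) This part does not use the assumption on $p_2$ made above, so by symmetry we may suppose that $\syz^2M$ is free over $R/J$. Its rank is $\beta_2(M)$, whence $\syz^3M=JF_2$. Note that $\Soc(R/J)=\Soc(\m/J)\cong\Soc I$ because $R/J$ is not a field; similarly $\Soc(R/I)\cong\Soc J$. The minimality of $F$ gives
$$
(\Soc I)F_2\subseteq\syz^3M\cap IF_2=0,\qquad (\Soc J)F_1\subseteq\Soc\syz^2M,
$$
where $F_2$ and $F_1$ are non-zero. The first inclusion shows that $\Soc I=0$. Hence $R/J$ has zero socle, and so does the free $R/J$-module $\syz^2M$. Now the second inclusion shows that $\Soc J=0$, so $R/I$ has zero socle too.
\end{proof}

\begin{rem}\label{node}
In \cite{T} the exceptional rings of Theorem~\ref{fine}(3) are described through their completions. To pass to that description, let $R/I$ and $R/J$ be discrete valuation rings. Then $I=(x)$ and $J=(y)$ are principal. By Cohen's structure theorem, $\widehat R\cong S/\mathfrak a$ for a complete regular local ring $S$ with a regular system of parameters $X,Y$ lifting $x,y$. The quotient $\widehat R/x\widehat R$ of the discrete valuation ring $S/(X)$ has dimension one, so $\mathfrak a\subseteq(X)$; likewise $\mathfrak a\subseteq(Y)$. As $xy=0$, we obtain $\mathfrak a=(XY)$.
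\end{rem}

We end by reading off the ranks of Lemma~\ref{key} in two examples taken from \cite[Examples 3.8 and 3.10]{NT}. In both, $k$ is a field and $t$ is as in the proof of Theorem~\ref{fine}.

\begin{ex}
Let $R=k[[x,y]]/(xy)$, $I=(x)$, $J=(y)$ and $M=R/I$. The differentials are alternately $x$ and $y$, so $(p_n,q_n)$ alternates between $(0,1)$ and $(1,0)$, and $t=\infty$. We have $\beta_2(M)=1$ and $\syz^3M\oplus\syz^4M\cong\m$, so the exponent in Theorem~\ref{A} cannot be increased. All syzygies of $M$ are cyclic, so the exception in Theorem~\ref{fine}(3) is necessary.
\end{ex}

\begin{ex}
Let $R=k[[x,y,z]]/(xy,xz)$, $I=(y,z)$, $J=(x)$ and $M=R/(y)$. The first four differentials are
$$
(y),\qquad (x),\qquad \begin{pmatrix}y&z\end{pmatrix},\qquad
\begin{pmatrix}x&0&z\\0&x&-y\end{pmatrix}.
$$
Counting the columns with entries in $I$ and those with entries in $J$, we find $(p_n,q_n)=(0,1),(2,0),(1,2)$ for $n=2,3,4$. Thus $t=4$, and $J\oplus I^{\oplus2}$ splits off $\syz^5M$.
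\end{ex}

\end{document}
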